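\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sss}{\mathsf{s}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\too}{\longrightarrow}
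\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\sll}[1]{\mathbin{/\mkern-5mu/}_{\mkern-4mu{#1}}}

\title{Singular symplectic reduction along a submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular reduction, stratified symplectic space, symplectic groupoid, linearization}

\begin{document}

\begin{abstract}
Crooks and Mayrand proved that the reduction of a Hamiltonian groupoid space along a pre-Poisson submanifold is a symplectic manifold if the stabilizer subgroupoid acts freely and properly on the level set. We show that properness alone makes it a stratified symplectic space, locally isomorphic to the reduction of a symplectic representation of a compact group. The level set need not be cut out cleanly, and nothing is assumed about the action away from it. The result holds for every quasi-symplectic groupoid and every $1$-shifted Lagrangian. It follows from a quadratic normal form at points with compact stabilizer, for which we extend Zung's linearization theorem to groupoids over singular, non-reduced bases. We also construct the reduced Poisson bracket with no regularity or properness hypothesis.
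\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Informal context}

Let a symplectic groupoid $\G\tto X$ act on a symplectic manifold $M$ in a Hamiltonian way, with moment map $\mu:M\too X$. Given a pre-Poisson submanifold $S\subseteq X$ and a stabilizer subgroupoid $\HH\tto S$, Crooks and Mayrand \cite{CM} form the quotient
\[
M\sll{S,\HH}\G=\mu^{-1}(S)/\HH .
\]
Their main theorem \cite[Theorem A]{CM} makes this a symplectic manifold when $S$ meets $\mu$ cleanly and the quotient map is a submersion onto a manifold. Both conditions hold if $\HH$ acts freely and properly. B\u{a}libanu--Mayrand \cite{BM} and Mayrand \cite{May} have since extended the construction to Dirac manifolds, quasi-symplectic groupoids, and shifted Lagrangian or coisotropic levels. Their reduction theorems also assume a clean intersection and a smooth quotient.

For a compact Lie group and the level $S=\{0\}$, neither assumption is needed: Sjamaar and Lerman \cite{SL} showed that the quotient is always a stratified symplectic space. Our purpose is to prove this for reduction along a submanifold, assuming only that $\HH$ acts properly on $\mu^{-1}(S)$.

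The classical proof begins by linearizing the action of a compact stabilizer on a neighbourhood in $M$. Here there is no such action to begin with. The groupoid $\HH$ acts only on $\mu^{-1}(S)$, which is singular, and the Lie groupoids $\G$, $\HH$, and $\G\ltimes M$ need not be proper or linearizable. We therefore linearize on the level set itself, keeping track of its defining ideal. An ordinary differential equation then shows that the components of a quadratic moment map generate this ideal on a slice.

\subsubsection*{Relation to other stratification theorems}
The Sjamaar--Lerman theorem was extended to proper actions of Lie groups by Bates--Lerman \cite{BL}, and to quasi-Hamiltonian spaces of compact groups by Hurtubise--Jeffrey--Sjamaar \cite{HJS}. The closest result to ours is due to Mol \cite{Mol}. He proves a normal form and a stratification theorem when the symplectic groupoid $\G$ is itself proper and one reduces at a leaf. We allow any $\G$ and any level.

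\subsubsection*{Relation to algebraic and derived reduction}
Singular levels can also be treated through Poisson algebras, as in \'Sniatycki--Weinstein \cite{SW} and in Crooks and Mayrand's work on affine schemes \cite{CM2}. They can be treated as derived stacks too; see \cite{PTVV}, \cite[Theorem G]{CM}, and, for smooth Lie group actions, Sheshko \cite{She}. These results do not describe the local geometry of the orbit space. In algebraic geometry, Halpern-Leistner \cite{HL} and Park \cite{Park} obtain \'etale-local structure theorems for $0$-shifted symplectic stacks from the slice theorem of Alper--Hall--Rydh \cite{AHR}. We follow the same plan of first presenting the quotient locally by a group and then finding a moment map. The slice theorem that this requires in the smooth category is proved here.

\subsection{Statement of main results}\label{ss:results}

We fix a quasi-symplectic groupoid $\G\tto X$ and a Hamiltonian $\G$-space $(M,\omega,\mu)$. We also fix a Lie groupoid $\HH\tto S$ and a morphism $c:\HH\too\G$ with a $1$-shifted Lagrangian structure $\gamma\in\Omega^2(S)$. The definitions are recalled in \S\ref{ss:prelim}. The \dfn{Crooks--Mayrand setting} is the case in which $\G$ and $M$ are symplectic, $\HH$ is a stabilizer subgroupoid of a pre-Poisson submanifold $S\subseteq X$, and $\gamma=0$.

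Let $N\coloneqq S\times_XM$. This is a closed subset $|N|\subseteq S\times M$, together with the ideal sheaf $\I$ generated by the functions $\mu^*F-c^*F$ for $F\in C^\infty(X)$. Put
\[
\varpi\coloneqq\pr_M^*\omega-\pr_S^*\gamma,\qquad Q\coloneqq|N|/\HH,
\]
and let $\pi:|N|\too Q$ be the quotient map. Write $C^\infty_Q$ for the sheaf of functions on $Q$ whose pullbacks extend locally to smooth functions on $S\times M$. In the Crooks--Mayrand setting, $|N|=\mu^{-1}(S)$ and $Q=M\sll{S,\HH}\G$.

The stabilizer $K$ of a point $p\in|N|$ acts on the symplectic vector space
\[
V\coloneqq T_pN/T_p(\HH\cdot p),
\]
whose form $\omega_V$ is induced by $\varpi$ (see \S\ref{ss:level}). Let $\Phi:V\too\kk^*$ be the moment map $\langle\Phi(v),\xi\rangle=\frac12\omega_V(\xi v,v)$, and set $V\sll{0}K\coloneqq\Phi^{-1}(0)/K$.

\subsubsection{The stratification}
For a compact Lie group $L$, let $N_{(L)}\subseteq|N|$ be the set of points with stabilizer isomorphic to $L$. We call the connected components of the sets $\pi(N_{(L)})$ the \dfn{strata} of $Q$.

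\begin{theorem}[Singular reduction]\label{A}
Suppose that $\HH$ acts properly on $|N|$.
\begin{itemize}
\item[\textup{(i)}] Each stratum $\Sigma$ is a locally closed subset of $Q$ and a manifold, $\pi^{-1}(\Sigma)$ is a submanifold of $S\times M$, and $\pi:\pi^{-1}(\Sigma)\too\Sigma$ is a submersion. There is a unique symplectic form $\omega_\Sigma$ with $\pi^*\omega_\Sigma=\varpi|_{\pi^{-1}(\Sigma)}$.
\item[\textup{(ii)}] The sheaf $C^\infty_Q$ is closed under the Poisson bracket computed stratum by stratum.
\item[\textup{(iii)}] For each $p\in|N|$, a neighbourhood of $\pi(p)$ is homeomorphic to a neighbourhood of the origin in $V\sll{0}K$, by a map that identifies smooth functions, strata, and symplectic forms.
\item[\textup{(iv)}] The strata form a locally finite partition satisfying the frontier condition. Each connected component of $Q$ has a unique open stratum, and this stratum is dense in it.
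\item[\textup{(v)}] In the Crooks--Mayrand setting, suppose that $S\too S/\HH$ is a submersion onto a manifold. Then $\mu$ induces a Poisson map $Q\too S/\HH$.
\end{itemize}
In particular, $Q$ is a stratified symplectic space in the sense of \cite{SL}.
\end{theorem}

We prove this as Theorems \ref{t:strat} and \ref{t:frontier}. For a free action, $Q$ is locally $V$, and one recovers the symplectic manifold of \cite[Theorem A(ii)]{CM}. For a proper action, the intersection is clean exactly when $\Phi$ vanishes identically for every $p$ (Example \ref{e:clean}).

\subsubsection{The normal form}
Following \cite{CS}, call the action \dfn{proper at} $p$ if every sequence $(h_n,q_n)$ in $\HH\times_S|N|$ with $q_n\to p$ and $h_n\cdot q_n\to p$ has a convergent subsequence. This forces $K$ to be compact. The next statement uses the possibly non-reduced \emph{spaces} of \S\ref{ss:prelim}.

\begin{theorem}[Normal form]\label{B}
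Let $p\in|N|$ have compact stabilizer $K$. There are a $K$-invariant ball $B\subseteq V$ about $0$ and an embedding $(B,0)\too(S\times M,p)$ with the following properties.
\begin{itemize}
\item[\textup{(i)}] The pullback of $\I$ to $B$ is generated by the components of $\Phi$. On the resulting space $Z=(B,(\Phi))$, the forms $\varpi$ and $\omega_V$ agree.
\item[\textup{(ii)}] The action groupoid $K\ltimes Z$ is isomorphic, over $Z$, to an open subgroupoid of $(\HH\ltimes N)|_Z$. If the action is proper at $p$, one can take this subgroupoid to be all of $(\HH\ltimes N)|_Z$.
\item[\textup{(iii)}] Near $p$, the set $|N|$ lies in a submanifold of $S\times M$ with a chart that identifies $|N|$ with a neighbourhood of the origin in $\R^d\times\Phi^{-1}(0)$, where $d=\dim\HH\cdot p$.
\end{itemize}
\end{theorem}

This is Theorem \ref{t:normal} below.

\subsubsection{The reduced Poisson structure}
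The bracket in Theorem \ref{A} comes from one that exists for every action. Let $\OO_Q$ be the sheaf on $Q$ of $\HH$-invariant sections of $\OO_N=C^\infty_{S\times M}/\I$.

\begin{theorem}[Reduction without hypotheses]\label{C}
\leavevmode
\begin{itemize}
\item[\textup{(i)}] Each section $f$ of $\OO_Q$ locally admits a vector field $v_f$ on $N$ with $\iota_{v_f}\varpi=df$. The formula $\{f,g\}=v_f(g)$ makes $\OO_Q$ a sheaf of Poisson algebras.
\item[\textup{(ii)}] In the Crooks--Mayrand setting, $\{f,g\}=\{F,G\}_M|_N$ whenever $F,G$ are local extensions of $f,g$ to $M$ whose Hamiltonian vector fields preserve the ideal of $N$.
\end{itemize}
The same statements hold in the complex analytic category.
\end{theorem}

This is Theorem \ref{t:poisson} below. It extends \cite[Theorem A(i)]{CM}, and it removes the assumption that $N$ is reduced from the existence statement in \cite[Theorem B(ii)]{CM}. It is the most elementary of our results, and is what one expects from \cite{SW,CM2,PTVV}.

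\subsubsection{Linearization}
Our main tool does not involve symplectic geometry.

\begin{theorem}[Linearization over a singular base]\label{D}
Let $\Gamma\tto Z$ be a groupoid in spaces, where $Z=(W,\I_Z)$, and let $p\in|Z|$ satisfy $T_pZ=T_pW$. Suppose that $\Gamma=K\times Z$ as a space, with source map the projection, and that $K\times\{p\}$ is the isotropy group at $p$ with the multiplication of a compact Lie group $K$. Over an invariant neighbourhood of $p$, the groupoid $\Gamma$ is then isomorphic to an action groupoid $K\ltimes Z$, by an isomorphism that is the identity on $Z$ and on $K\times\{p\}$. The action is linear in a chart $W\too T_pW$ whose derivative at $p$ is the identity.
\end{theorem}

This is Theorem \ref{t:lin} below. The case $\I_Z=0$ is Zung's theorem \cite[Theorem 2.3]{Zung}, reproved in \cite{CS}. In place of the iteration and deformation arguments of those papers, we use a spectral projection, as in the proof of the Peter--Weyl theorem.

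\subsection{Organization}
Section \ref{s:poisson} sets conventions and proves Theorem \ref{C}. Sections \ref{s:lin}, \ref{s:normal}, and \ref{s:strat} prove Theorems \ref{D}, \ref{B}, and \ref{A}, in that order. A short list of notation closes the paper.

\section{Main construction: the reduced Poisson structure}\label{s:poisson}

We recall the definitions in \S\ref{ss:prelim} and study the infinitesimal action on the level set in \S\ref{ss:level}. Theorem \ref{C} is proved in \S\ref{ss:bracket}.

\subsection{Preliminaries}\label{ss:prelim}

Manifolds, including manifolds of arrows, are Hausdorff and second countable.

\subsubsection{Hamiltonian spaces and Lagrangian structures}
A product $gh$ is defined when $\sss(g)=\ttt(h)$, so the names of source and target are interchanged relative to \cite{CM}. The Lie algebroid of $\G\tto X$ is $A_\G=\ker d\sss|_X$, with anchor $\rho=d\ttt$.

A \dfn{quasi-symplectic groupoid} \cite{Xu,BCWZ} carries a multiplicative form $\Omega\in\Omega^2(\G)$ and a closed form $\eta\in\Omega^3(X)$ such that $d\Omega=\sss^*\eta-\ttt^*\eta$, $\dim\G=2\dim X$, and $\ker\Omega\cap\ker d\sss\cap\ker d\ttt=0$ along $X$. Put $\lambda(a)\coloneqq(\iota_a\Omega)|_{TX}$ for $a\in A_\G$. By \cite[Corollary 4.8]{BCWZ}, the map
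\begin{equation}\label{e:dirac}
(\rho,\lambda):A_\G\too TX\oplus T^*X
\end{equation}
is injective, and its image is its own orthogonal for the pairing $\langle(u,\alpha),(u',\alpha')\rangle=\alpha(u')+\alpha'(u)$.

A \dfn{Hamiltonian $\G$-space} is a manifold $M$ with a $\G$-action along $\mu:M\too X$ and a $2$-form $\omega$ such that
\[
d\omega=-\mu^*\eta,\qquad \mathrm{act}^*\omega-\pr_M^*\omega=\pr_\G^*\Omega\ \text{ on }\G\times_XM,\qquad\ker\omega\cap\ker d\mu=0.
\]
The infinitesimal action $a\mapsto a_M$ then satisfies
\begin{equation}\label{e:moment}
d\mu(a_M)=\rho(a),\qquad\iota_{a_M}\omega=\mu^*\lambda(a).
\end{equation}

\begin{defn}[{\cite{PTVV}, in the form given in \cite[\S3.1]{May}}]\label{d:lag}
A \dfn{$1$-shifted Lagrangian structure} on $c:\HH\too\G$ is a form $\gamma\in\Omega^2(S)$ such that $d\gamma=-c^*\eta$, $c^*\Omega=\ttt^*\gamma-\sss^*\gamma$, and $b\mapsto(\rho(b),c_*b)$ is a fibrewise isomorphism
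\[
A_\HH\too\{(v,a)\in TS\oplus c^*A_\G: dc(v)=\rho(a),\ \iota_v\gamma=c^*\lambda(a)\}.
\]
\end{defn}

In the Crooks--Mayrand setting, $\lambda$ identifies $A_\G$ with $T^*X$ and $\rho$ with the Poisson structure $\sigma$. The right-hand side above is then $\sigma^{-1}(TS)\cap TS^\circ$. A stabilizer subgroupoid is by definition an isotropic immersed subgroupoid with this Lie algebroid, so Definition \ref{d:lag} holds with $\gamma=0$.

\subsubsection{Spaces}
We need only an elementary part of the theory of $C^\infty$-schemes \cite{Joy}. A \dfn{space} is a pair $Z=(W,\I_Z)$ of a manifold and a locally finitely generated ideal sheaf in $C^\infty_W$. Its zero set $|Z|$ carries the sheaf $\OO_Z=C^\infty_W/\I_Z$, and $T_pZ\subseteq T_pW$ is the common kernel of the differentials of elements of $\I_{Z,p}$.

Two smooth maps $f,f'$ from $W$ to a manifold are \dfn{congruent} at $p\in|Z|$, written $f\equiv f'$, if $f(p)=f'(p)$ and $\varphi\circ f-\varphi\circ f'\in\I_{Z,p}$ for all smooth germs $\varphi$. By Hadamard's lemma, it suffices to test coordinate functions. A \dfn{morphism} $Z\too Z'$ is given locally along $|Z|$, up to congruence, by smooth maps $W\too W'$ pulling $\I_{Z'}$ back into $\I_Z$. We call these maps its \dfn{representatives}.

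A manifold is a space with zero ideal, and a closed submanifold is isomorphic to the space defined by its vanishing ideal. Fibre products exist: take the product and add the differences of the coordinates of the two maps to the ideal. \emph{A formula with variables in a space always denotes an identity of morphisms.} It is thus a congruence between representatives, which is stronger than an equality on the zero set.

Differential forms on $Z$ are sections of $\Omega_Z\coloneqq\Omega_W/\J_Z$, where
\[
\J_Z\coloneqq\I_Z\Omega_W+d\I_Z\wedge\Omega_W.
\]
Congruent maps induce the same pullback on these quotients. Vector fields on $Z$ are $\OO_Z$-linear maps $\Omega^1_Z\too\OO_Z$. Equivalently, they are local vector fields on $W$ preserving $\I_Z$, modulo those with coefficients in $\I_Z$. Contraction with such a field preserves $\J_Z$, as does $d$, so the Cartan calculus descends to $Z$.

\begin{rem}\label{r:compact}
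Let $C$ be a compact manifold, and let $\kappa_1,\dots,\kappa_l$ generate $\I_Z$ near $p$. A partition of unity on $C$ gives the following.
\begin{itemize}
\item[(i)] A function on $C\times W$ that is zero on $C\times Z$ has the form $\sum f_i\kappa_i$ near $C\times\{p\}$, with $f_i$ smooth. Likewise, a form that is zero on $C\times Z$ is a smooth combination of the $\kappa_i$ and $d\kappa_i$ there.
\item[(ii)] A morphism from $C\times Z$ to a vector space has a single representative near $C\times\{p\}$. The same is true for any target manifold, by embedding it in a vector space and using a tubular retraction.
\end{itemize}
Hence functions on $C\times Z$ can be differentiated and integrated along $C$, compatibly with pullback in $Z$.
\end{rem}

\subsection{The level set}\label{ss:level}

Put $P\coloneqq S\times M$ and regard $N=(P,\I)$ as a space. The action groupoid $\HH\ltimes N$ has arrow space $\HH\times_SN$. This is the manifold $\HH\times M$ with the pullback of $\I$ under the submersion $\sss\times\id:\HH\times M\too P$. Its source map is therefore locally a projection $\R^r\times N\too N$. Its target map is $\ttt(h,m)=(\ttt(h),c(h)\cdot m)$. Since $\mu=c$ on $N$, the definitions give
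\begin{equation}\label{e:basic}
d\varpi=c^*\eta-\mu^*\eta=0\ \text{ on }N,\qquad\ttt^*\varpi-\sss^*\varpi=c^*\Omega-c^*\Omega=0\ \text{ on }\HH\times_SN.
\end{equation}

Fix $p=(y_0,m_0)\in|N|$ and identify a neighbourhood of $x=\mu(m_0)$ with $\R^n$. Near $p$, the ideal $\I$ is generated by the components of
\[
\delta(y,m)\coloneqq\mu(m)-c(y).
\]
Choose product coordinates $g=(\sss(g),e(g))$ on $\G$ near $1_x$, with $e=0$ on the units. Near $(1_{y_0},m_0)$, the target map is represented by
\begin{equation}\label{e:ttilde}
\tilde\ttt(h,m)\coloneqq\big(\ttt(h),\ (\mu(m),e(c(h)))\cdot m\big),\qquad\text{and}\qquad\tilde\ttt(1_y,m)=(y,m).
\end{equation}
For $q=(y,m)\in P$ near $p$ and $b\in(A_\HH)_y$, define
\[
b_P\coloneqq d\tilde\ttt(b,0)\in T_qP,\qquad\alpha_b\coloneqq\lambda(c_*b)\in(\R^n)^*.
\]
If $q\in|N|$, then $b\mapsto b_P$ is the derivative of the orbit map at the unit. Let $\oo=T_p(\HH\cdot p)$ denote its image for $q=p$.

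\begin{lem}\label{l:cong}
For each local section $b$ of $A_\HH$, we have
\[
d\delta(b_P)\equiv0\pmod\I,\qquad\iota_{b_P}\varpi\equiv\langle\alpha_b,d\delta\rangle\pmod{\I\Omega^1_P}.
\]
\end{lem}

\begin{proof}
Let $a_i=\partial/\partial e_i$ be the coordinate frame of $A_\G$, and write $c_*b=\sum b^i\,a_i\circ c$. Then $b_P=(\rho(b),\sum b^i(a_i)_M)$. By \eqref{e:moment} and Definition \ref{d:lag},
\[
d\delta(b_P)=\sum b^i\big(\rho(a_i)\circ\mu-\rho(a_i)\circ c\big),\qquad
\iota_{b_P}\varpi=\sum b^i\big(\langle\lambda(a_i)\circ\mu,d\mu\rangle-\langle\lambda(a_i)\circ c,dc\rangle\big).
\]
Both claims follow, as $F\circ\mu\equiv F\circ c$ for every smooth $F$.
\end{proof}

\begin{lem}\label{l:point}
At the point $p$, the map $b\mapsto(b_P,\alpha_b)$ is an isomorphism
\[
(A_\HH)_{y_0}\too\{(z,\alpha)\in T_pP\oplus(\R^n)^*:d\delta(z)=0,\ \iota_z\varpi=\langle\alpha,d\delta\rangle\}.
\]
\end{lem}

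\begin{proof}
The map takes values in this space by Lemma \ref{l:cong}. If $b_P=0$ and $\alpha_b=0$, then $\rho(b)=0$, and $c_*b=0$ by the injectivity of \eqref{e:dirac}. Thus $b=0$.

Now let $(z,\alpha)$ lie in the target, with $z=(v,w)$. Then $u\coloneqq d\mu(w)=dc(v)$, $\iota_w\omega=\mu^*\alpha$, and $\iota_v\gamma=c^*\alpha$. For every $a'\in(A_\G)_x$,
\[
\alpha(\rho(a'))+\lambda(a')(u)=\omega(w,a'_M)+\omega(a'_M,w)=0.
\]
Hence $(u,\alpha)=(\rho(a),\lambda(a))$ for some $a$. It follows that $w-a_M\in\ker\omega\cap\ker d\mu=0$. Definition \ref{d:lag} provides $b$ with $(\rho(b),c_*b)=(v,a)$, and then $(b_P,\alpha_b)=(z,\alpha)$.
\end{proof}

Lemma \ref{l:point} has two consequences. First, $\oo$ is the kernel of $\varpi$ on $T_pN=\ker d\delta_p$, so $V=T_pN/\oo$ is symplectic. The stabilizer $K$ acts on $V$ by $k\cdot[d\sss(u)]=[d\ttt(u)]$ for $u\in T_{(k,p)}(\HH\times_SN)$. This is well defined because $d\ttt(\ker d\sss)=\oo$, and it preserves $\omega_V$ by \eqref{e:basic}.

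Second, $K$ is the preimage of the $\G$-stabilizer of $m_0$ under the homomorphism of isotropy groups induced by $c$. Its Lie algebra is therefore $\kk=\{b\in(A_\HH)_{y_0}:b_P=0\}$, and we obtain an isomorphism
\begin{equation}\label{e:coker}
\kk\overset{\cong}\too(\im d\delta_p)^\circ,\qquad\xi\longmapsto\alpha_\xi.
\end{equation}

\subsection{The reduced bracket}\label{ss:bracket}

A section $f$ of $\OO_N$ over an invariant open set is \dfn{invariant} if $\sss^*f=\ttt^*f$.

\begin{thm}[Theorem \ref{C}]\label{t:poisson}
In the smooth and complex analytic categories, each invariant $f$ locally admits a vector field $v_f$ on $N$ with $\iota_{v_f}\varpi=df$. The formula $\{f,g\}=v_f(g)$ defines a Poisson bracket on $\OO_Q$, and it satisfies Theorem \textup{\ref{C}(ii)}.
\end{thm}

\begin{proof}
Work over the local ring $R=\OO_{N,p}$, with $TP$ and $A_\HH$ trivialized near $p$. Let $E\coloneqq R\otimes(T_pP\oplus(\R^n)^*)$ and define
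\begin{align*}
j&:R\otimes(A_\HH)_{y_0}\too E,& j(b)&=(b_P,\alpha_b),\\
D&:E\too E^*,& D(z,\alpha)&=(\iota_z\varpi-\langle\alpha,d\delta\rangle,\ d\delta(z)).
\end{align*}
The map $D$ is skew-symmetric and $Dj=0$ by Lemma \ref{l:cong}, so $j^*D=0$. At $p$, Lemma \ref{l:point} says that $j_p$ is injective with image $\ker D_p$. Dually, $j_p^*$ is surjective with kernel $\im D_p$. By Nakayama's lemma, $j^*$ is surjective. Its kernel is thus a direct summand of $E^*$ with fibre $\im D_p$, and Nakayama's lemma now gives $\ker j^*=\im D$.

Let $F$ represent an invariant $f$. Differentiating $\tilde\ttt^*F\equiv\sss^*F$ along the source fibres at the units gives $dF(b_P)\equiv0$. Hence $(dF,0)\in\ker j^*$, and $(dF,0)=D(z,\alpha)$ for some $(z,\alpha)$. The second component says that $z$ is a vector field on $N$. The first gives $\iota_z\varpi=df$ in $\Omega^1_N$.

On any space with a closed $2$-form $\varpi$, the functions that locally admit such a field form a Poisson algebra. Indeed, $v_f(g)=\varpi(v_g,v_f)=-v_g(f)$, so the bracket is independent of choices, skew-symmetric, and a derivation in each variable. Cartan's formula gives $\iota_{[v_f,v_g]}\varpi=d\{f,g\}$, which proves closure and the Jacobi identity.

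We apply this to $(N,\varpi)$ and to $(\HH\times_SN,\sss^*\varpi)$ to see that $\{f,g\}$ is invariant. As $\sss$ is locally a projection, vector fields lift along it, and $\sss^*\{f,g\}=\{\sss^*f,\sss^*g\}$. Inversion is an automorphism of the arrow space that preserves $\sss^*\varpi$, $\sss^*f$, and $\sss^*g$. It therefore preserves $\sss^*\{f,g\}$, which means that $\ttt^*\{f,g\}=\sss^*\{f,g\}$.

In the Crooks--Mayrand setting, $N$ is the subspace of $M$ defined by the pullback of the ideal of $S$, and $\varpi=\omega|_N$. If $X_F$ preserves this ideal, we may take $v_f=X_F|_N$, which proves Theorem \ref{C}(ii). Finally, this proof and \S\ref{ss:level} use only local coordinates and linear algebra. They apply unchanged to holomorphic data.
\end{proof}

\begin{rem}
If the intersection is clean, then $\I$ is the vanishing ideal of the submanifold $|N|$. If $\pi$ is also a submersion onto a manifold, then $\OO_Q$ is its sheaf of smooth functions. The bracket is then that of the symplectic form in \cite[Theorem A(i)]{CM}.
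\end{rem}

\section{Linearization over a singular base}\label{s:lin}

This section proves Theorem \ref{D}, whose hypotheses we assume throughout. We construct invariant integrals in \S\ref{ss:haar}, extend representations from $K$ to $\Gamma$ in \S\ref{ss:rep}, and linearize in \S\ref{ss:lin}.

For an open neighbourhood $U$ of $p$ in $|Z|$, the set $\{z:\ttt(K\times\{z\})\subseteq U\}$ is open and invariant, contains $p$, and lies in $U$. We may therefore shrink $Z$ to arbitrarily small invariant neighbourhoods while keeping $\Gamma=K\times Z$. We do so without further comment.

\subsection{Invariant integration}\label{ss:haar}

Let $da$ be the Haar probability measure on $K$, and identify each source fibre with $K$. The space of composable pairs $(a,g)$ is $K\times\Gamma$, and right translation $a\mapsto ag$ defines a morphism $K\times\Gamma\too K$. It is a diffeomorphism of $K$ at each point of $|\Gamma|$. By Remark \ref{r:compact}, it is represented, locally in $g$, by a smooth family of diffeomorphisms of $K$. Their Jacobians with respect to $da$ define a positive function $J(a,g)$ on $K\times\Gamma$, and the chain rule gives
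\[
J(a,gg')=J(a,g)J(ag,g').
\]
The function $w(a)\coloneqq J(1_{\ttt(a)},a)^{-1}$ on $\Gamma$ consequently satisfies
\begin{equation}\label{e:w}
w(ag)J(a,g)=w(a),\qquad w|_{K\times\{p\}}=1.
\end{equation}
For a vector-valued function $\varphi$ on $\Gamma$, write $\int_z\varphi(a)\coloneqq\int_K\varphi(a,z)w(a,z)\,da$. This is a function of $z\in Z$. Changing variables and using \eqref{e:w}, we get the following identity of functions of $g\in\Gamma$:
\begin{equation}\label{e:haar}
\int_{\sss(g)}\varphi(a)=\int_{\ttt(g)}\varphi(ag).
\end{equation}

\subsection{Extension of representations}\label{ss:rep}

Let $E$ be a finite-dimensional Hermitian vector space and $Y$ a manifold. A smooth kernel $T:K\times K\times Y\too\operatorname{End}E$ defines operators $(T_yu)(a)=\int_KT(a,b,y)u(b)\,db$ on the Banach space $C^0(K,E)$. Call $T$ \dfn{admissible} if their spectra avoid the circle $|\zeta-1|=\frac12$. Integrating over this circle defines the Riesz projections
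\[
\Pi_y\coloneqq\frac1{2\pi i}\oint(\zeta-T_y)^{-1}d\zeta.
\]

\begin{lem}\label{l:riesz}
If $T$ is admissible, then $\Pi_y$ is given by a smooth kernel $T^\natural$. This construction has the following properties.
\begin{itemize}
\item[\textup{(i)}] Let $\phi_y$ be a smooth family of diffeomorphisms of $K$ with Jacobians $J_y$. Replacing a kernel $T$ by $T(\phi_y(a),\phi_y(b),y)J_y(b)$ preserves admissibility and commutes with $T\mapsto T^\natural$.
\item[\textup{(ii)}] If two admissible kernels are congruent modulo a finitely generated ideal of $C^\infty(Y)$, then so are the kernels of their Riesz projections.
\end{itemize}
\end{lem}

\begin{proof}
The holomorphic functional calculus gives $\Pi_y=T_yR_yT_y$, where $R_y=\frac1{2\pi i}\oint\zeta^{-2}(\zeta-T_y)^{-1}d\zeta$. The family $R_y$ is smooth in operator norm, so $\Pi_y$ has the smooth kernel
\begin{equation}\label{e:kernel}
T^\natural(a,b,y)=\int_KT(a,a',y)\,\big[R_yT(\cdot,b,y)\big](a')\,da'.
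\end{equation}
The operation in (i) conjugates $T_y$ by $u\mapsto u\circ\phi_y$, and so conjugates $\Pi_y$ in the same way.

For (ii), let $T-T'=\sum\kappa_i(y)T_i$ with $T_i$ smooth and $\kappa_i$ in the ideal. Then
\[
(\zeta-T_y)^{-1}-(\zeta-T'_y)^{-1}=\sum\kappa_i(y)\,(\zeta-T_y)^{-1}T_{i,y}(\zeta-T'_y)^{-1}.
\]
Thus $R_y-R'_y$ is a combination of the $\kappa_i$ with smooth operator coefficients. Now replace the three factors in \eqref{e:kernel} one at a time.
\end{proof}

\begin{prop}\label{p:rep}
After shrinking $Z$, any representation $\chi_0:K\too\mathrm U(E)$ extends to a groupoid morphism $\chi:\Gamma\too\mathrm U(E)$.
\end{prop}

\begin{proof}
For arrows $a,b$ with a common source $z$, put
\[
T(a,b)\coloneqq\chi_0(\pr_K(ab^{-1}))\,w(b).
\]
This is a function on $K\times K\times Z$, and \eqref{e:w} gives $T(ag,bg)J(b,g)=T(a,b)$ on $K\times K\times\Gamma$. Choose representatives of $T$ and $w$, so that $T_z$ is defined for all $z\in W$ near $p$.

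The operator $T_p$ has kernel $\chi_0(a)\chi_0(b)^{-1}$, so it is a projection of rank $\dim E$. After shrinking $W$, the kernel $T$ is admissible, each $\Pi_z$ has rank $\dim E$, and $T^\natural$ takes invertible values. Locally in $g$, apply Lemma \ref{l:riesz} to representatives of right translation and of $\ttt$. This yields
\begin{equation}\label{e:inv}
T^\natural(ag,bg)J(b,g)=T^\natural(a,b)\quad\text{on }K\times K\times\Gamma.
\end{equation}

Since $\Pi_z^2=\Pi_z$, the columns of $T^\natural(\cdot,b,z)$ lie in $\im\Pi_z$ for every $b\in K$. They are linearly independent, so they form a basis. Expressing each of these bases in terms of the one for $b=1$, we obtain a factorization
\[
T^\natural(a,b)=u(a)v(b)w(b)
\]
with $u,v:K\times W\too\mathrm{GL}(E)$ smooth and $u|_{K\times\{p\}}=\chi_0$. By \eqref{e:w} and \eqref{e:inv}, $u(ag)v(bg)=u(a)v(b)$. Taking $b=1_{\ttt(g)}$ gives
\[
u(ag)=u(a)\chi(g),\qquad\text{where }\chi(g)\coloneqq v(1_{\ttt(g)})v(g)^{-1}.
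\]
It follows that $\chi(gg')=\chi(g)\chi(g')$ and that $\chi$ extends $\chi_0$.

To make $\chi$ unitary, put $q(z)\coloneqq\int_z\chi(a)^*\chi(a)$. This is positive Hermitian, $q(p)=1$, and \eqref{e:haar} gives $\chi(g)^*q(\ttt(g))\chi(g)=q(\sss(g))$. Replace $\chi(g)$ by $q(\ttt(g))^{1/2}\chi(g)q(\sss(g))^{-1/2}$. The new morphism satisfies $\chi^*\chi=1$. This equation cuts out $\mathrm U(E)$ transversally, so $\chi$ factors through $\mathrm U(E)$.
\end{proof}

\subsection{The linearization theorem}\label{ss:lin}

\begin{thm}[Theorem \ref{D}]\label{t:lin}
After shrinking $Z$, there is an isomorphism $\Gamma\cong K\ltimes Z$ that is the identity on $Z$ and on $K\times\{p\}$. The action is linear in a chart $W\too T_pW$ with derivative the identity at $p$.
\end{thm}

\begin{proof}
Embed $K$ in some $\mathrm U(E)$, and extend the inclusion to $\chi:\Gamma\too\mathrm U(E)$ by Proposition \ref{p:rep}. A closed subgroup of a compact Lie group is the stabilizer of a vector in a finite-dimensional orthogonal representation \cite[Chapter 0, Theorem 5.2]{Bre}. Let $f_0$ be such a vector for $K\subseteq\mathrm U(E)$, and put $f(z)\coloneqq\int_z\chi(a)^{-1}f_0$. Then $f(p)=f_0$, and \eqref{e:haar} gives
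\[
\chi(g)f(\sss(g))=f(\ttt(g)).
\]
Compose $f$ with the equivariant nearest-point retraction onto the orbit $\mathrm U(E)f_0=\mathrm U(E)/K$, and then with a local section of $\mathrm U(E)\too\mathrm U(E)/K$. We get $\ell:Z\too\mathrm U(E)$ with $\ell(p)=1$ and $\chi(g)\ell(\sss(g))K=\ell(\ttt(g))K$. Since $K$ is a fibre of the submersion $\mathrm U(E)\too\mathrm U(E)/K$, the formula
\[
\phi(g)\coloneqq\ell(\ttt(g))^{-1}\chi(g)\,\ell(\sss(g))
\]
defines a groupoid morphism $\Gamma\too K$. It is the identity on $K\times\{p\}$.

Near $K\times\{p\}$, a representative of $\phi$ is a family of diffeomorphisms of $K$. Hence $(\phi,\sss):\Gamma\too K\times Z$ is an isomorphism of spaces after shrinking. As $\phi$ is multiplicative, $\ttt\circ(\phi,\sss)^{-1}$ is an action of $K$ on $Z$, and $(\phi,\sss)$ is an isomorphism onto its action groupoid.

We finish with Bochner's averaging argument. The action fixes $p$, so $K$ acts linearly on $T_pZ=T_pW$. Let $\mathrm a:K\times W\too W$ represent the action near $K\times\{p\}$, and let $\beta_0:W\too T_pW$ be a chart centred at $p$ with derivative the identity. Then
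\[
\beta(z)\coloneqq\int_Kk^{-1}\beta_0(\mathrm a(k,z))\,dk
\]
is another such chart. The congruence $\mathrm a(k,\mathrm a(k',z))\equiv\mathrm a(kk',z)$ gives $\beta(\mathrm a(k',z))\equiv k'\beta(z)$. In the chart $\beta$, the linear action therefore represents the action on $Z$. In particular, it preserves $\I_Z$ near $p$.
\end{proof}

\section{The local normal form}\label{s:normal}

We now prove Theorem \ref{B}. A slice is constructed in \S\ref{ss:slice}, Theorem \ref{D} is applied to it in \S\ref{ss:tube}, and its ideal is identified in \S\ref{ss:quad}. We keep the notation of \S\ref{ss:level}, write $\Gamma\coloneqq\HH\ltimes N$, and assume that the stabilizer $K$ of $p$ is compact.

\subsection{Slices}\label{ss:slice}

After a linear change of coordinates on $\R^n$, write $\delta=(\delta',\delta'')$ with $d\delta'_p$ surjective and $d\delta''_p=0$. Let $d=\dim\oo$, and choose an $\R^d$-valued map $\tau$ near $p$ such that $\tau(p)=0$ and $d\tau_p|_\oo$ is invertible. We work in a neighbourhood of $p$ on which $b\mapsto d\tau(b_P)$ is everywhere surjective and $(\delta',\tau)$ is a submersion. Put
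\[
P'\coloneqq\{\delta'=0\},\qquad W\coloneqq\{\delta'=0,\ \tau=0\},\qquad\kappa\coloneqq\delta''|_W,\qquad Z\coloneqq(W,(\kappa)).
\]
Thus $Z$ is the subspace $\{\tau=0\}$ of a neighbourhood of $p$ in $N$. We have $d\kappa_p=0$ and
\[
T_pP'=T_pN=\oo\oplus T_pW,
\]
so we may identify $T_pZ=T_pW$ with $V$.

\begin{lem}\label{l:retract}
Let $q\in|N|$ and $h\in\HH$ satisfy $h\cdot q\in|Z|$. On a neighbourhood of $q$ in $N$, there is a section $\theta$ of $\sss:\Gamma\too N$ through $(h,q)$ such that $r\coloneqq\ttt\circ\theta$ factors through $Z$. Moreover, $r^*\varpi=\varpi$.
\end{lem}

\begin{proof}
By right translation and the choice of $\tau$, the map $h'\mapsto\tau(h'\cdot q)$ on the source fibre is a submersion at $h$. Let $\hat\ttt$ represent $\ttt$ near $(h,q)$. The implicit function theorem gives a local section $\theta$ of $\sss\times\id:\HH\times M\too P$ through this point with $\tau\circ\hat\ttt\circ\theta=0$. The last claim follows by pulling back \eqref{e:basic} along $\theta$.
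\end{proof}

\begin{lem}\label{l:product}
There is a diffeomorphism of germs $\psi:(P',p)\too(\R^d\times W,(0,p))$ carrying $|N|$ onto $\R^d\times|Z|$. On $|N|$, its second component is a map $r$ as in Lemma \textup{\ref{l:retract}}.
\end{lem}

\begin{proof}
Choose a smooth family $h(u,y)\in\sss^{-1}(y)\subseteq\HH$, for $u\in\R^d$ small, such that $h(0,y)=1_y$ and $\partial_uh(0,y_0)$ maps $\R^d$ onto a complement of $\kk$. For $q=(y,m)$ near $p$, the equation $\tau(\tilde\ttt(h(u,y),m))=0$ has a unique small solution $u(q)$, and it is smooth in $q$. Put $r(q)\coloneqq\tilde\ttt(h(u(q),y),m)$ and $\psi\coloneqq(u,\varrho\circ r)|_{P'}$, where $\varrho$ is a local retraction of $P$ onto $W$.

By \eqref{e:ttilde}, $\psi(z)=(0,z)$ for $z\in W$. As $du_p|_\oo$ is invertible, $\psi$ is a local diffeomorphism. It maps $|N|$ into $\R^d\times|Z|$. Conversely, let $(u,z)\in\R^d\times|Z|$ be near $(0,p)$. There is a unique $y$ near $y_0$ with $\ttt(h(u,y))=\pr_S(z)$. The point $q=h(u,y)^{-1}\cdot z$ lies in $|N|$, is near $p$, and satisfies $\psi(q)=(u,z)$.
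\end{proof}

\subsection{The action of the stabilizer}\label{ss:tube}

\begin{prop}\label{p:tube}
After shrinking $W$, some open subgroupoid of $\Gamma|_Z$ satisfies the hypotheses of Theorem \textup{\ref{D}}, with isotropy group $K$. If the action is proper at $p$, we can take it to be $\Gamma|_Z$.
\end{prop}

\begin{proof}
The target map sends $K\times\{m_0\}$ to $p$. Using a chart at $p$ and a partition of unity, choose a representative $\hat\ttt$ on a neighbourhood of this compact set in $\HH\times M$. As in Lemma \ref{l:retract}, the map $(\sss\times\id,\tau\circ\hat\ttt)$ to $P\times\R^d$ is a submersion near $K$. Its fibre over $(p,0)$ has dimension $\operatorname{rk}A_\HH-d=\dim K$, so $K$ is open in this fibre. Shrink the neighbourhood until the fibre equals $K$.

The preimage $Y$ of $W\times\{0\}$ then submerses to $W$, with compact fibre $K$ over $p$. A retraction onto $K$, together with this submersion, identifies a neighbourhood of $K$ in $Y$ with $K\times W'$ for some open $W'\ni p$. Near $K$, the space $\Gamma|_Z$ is $Y$ with the ideal generated by $\sss^*\kappa$. Hence $\Gamma|_Z$ has an open subspace $\T\cong K\times Z'$ on which $\sss$ is the projection, where $Z'=Z\cap W'$.

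For an open neighbourhood $Z''\subseteq Z'$ of $p$, let $\T''$ consist of the arrows of $\T$ with both ends in $Z''$. Any sequence in $\T$ whose sources tend to $p$ has a subsequence converging to an element of $K$. Since $K$ is a group and $\T$ is open, it follows that $\T''$ contains the units and is closed under products and inverses once $Z''$ is small enough. If the action is proper at $p$, the same argument shows that $\T''=\Gamma|_{Z''}$ for small $Z''$.

Finally, let $Z'''\coloneqq\{z\in Z'':K\times\{z\}\subseteq\T''\}$, an open neighbourhood of $p$. Suppose that an arrow of $\T''$ joins $z\in Z'''$ to $z'$. By right translation, the source fibre of $\T''$ at $z'$ is an open subset of $K$ homeomorphic to $K$. It is compact, hence a union of components, and counting components shows that it is all of $K$. So $Z'''$ is $\T''$-invariant, and $\T''|_{Z'''}=K\times Z'''$.
\end{proof}

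By Theorem \ref{t:lin}, we may now take $W$ to be an invariant ball about $0$ in $V$ and identify this subgroupoid with $K\ltimes Z$. The linear action is the representation of \S\ref{ss:level}, as both are obtained by differentiating $\sss$ and $\ttt$. Write $\xi_V$ for the linear vector field generated by $\xi\in\kk$.

\begin{prop}\label{p:weak}
After shrinking $W$, there is a $K$-invariant symplectic form $\omega_1$ on $W$ with $\omega_1-\varpi|_W\in\J_Z$ and $\omega_1(0)=\omega_V$, such that
\begin{equation}\label{e:weak}
\iota_{\xi_V}\omega_1\equiv\langle\Lambda\,d\kappa,\xi\rangle\pmod{\I_Z\Omega^1_W}\qquad\text{for all }\xi\in\kk.
\end{equation}
Here $\Lambda$ is a smooth family of linear maps from the target of $\kappa$ to $\kk^*$, and $\Lambda(0)$ is invertible.
\end{prop}

\begin{proof}
We first prove \eqref{e:weak} with $\varpi|_W$ in place of $\omega_1$. Write $z=(y(z),m(z))$ for $z\in W$. Near $(1,0)$, represent the inclusion $K\times Z\too\Gamma$ by $(k,z)\mapsto(h(k,z),m(z))$. We have $\sss(h(k,z))\equiv y(z)$ and $h(1,z)\equiv1_{y(z)}$. Subtracting the errors in product coordinates on $\HH$, we may assume that both are equalities. Also $h(k,0)=k$.

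Differentiating $h$ at $k=1$ along $\xi$ gives $b^\xi(z)\in(A_\HH)_{y(z)}$, with $b^\xi(0)=\xi$. Differentiating the congruence $\tilde\ttt(h(k,z),m(z))\equiv kz$ gives $(b^\xi)_P\equiv\xi_V$ modulo $\I_Z$. Expand $b^\xi$ in a frame of $A_\HH$ and apply Lemma \ref{l:cong}. The result is
\[
\iota_{\xi_V}(\varpi|_W)\equiv\langle\alpha_{b^\xi},d\delta|_W\rangle\pmod{\I_Z\Omega^1_W}.
\]
Since $\delta|_W=(0,\kappa)$, the right-hand side has the form $\langle\Lambda\,d\kappa,\xi\rangle$. The map $\Lambda(0)$ is invertible by \eqref{e:coker}.

This property persists when one adds a $2$-form $\nu=\sum\kappa_i\nu_i+\sum d\kappa_i\wedge\nu_i'$ in $\J_Z$. Indeed, $\xi_V$ preserves $\I_Z$, so
\[
\iota_{\xi_V}\nu\equiv-\sum\nu_i'(\xi_V)\,d\kappa_i\pmod{\I_Z\Omega^1_W}.
\]
The coefficients $\nu_i'(\xi_V)$ vanish at $0$, so $\Lambda(0)$ is unchanged.

It remains to find $\omega_1$. Write $\eta=d\beta$ near $x$. The form $\varpi'\coloneqq(\varpi+\mu^*\beta-c^*\beta)|_W$ is closed on $W$, and it differs from $\varpi|_W$ by an element of $\J_Z$. By \eqref{e:basic} and Remark \ref{r:compact}, $k^*\varpi'-\varpi'$ is a combination of the $\kappa_i$ and $d\kappa_i$ near $0$, with coefficients smooth in $(k,z)$. The closed invariant form $\omega_1\coloneqq\int_Kk^*\varpi'\,dk$ therefore satisfies $\omega_1-\varpi|_W\in\J_Z$. Elements of $\J_Z$ vanish at $0$, since $\kappa$ and $d\kappa$ do. Thus $\omega_1(0)=\omega_V$, and $\omega_1$ is symplectic near $0$.
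\end{proof}

\subsection{The quadratic moment map}\label{ss:quad}

Equation \eqref{e:weak} concerns only the differential of a moment map for $\omega_1$. Homogeneity lets us pass to the moment map itself.

\begin{lem}\label{l:ode}
Let $\kappa,\Phi:V\too\R^l$ be smooth germs at $0$, with $\kappa(0)=0$ and $\Phi$ homogeneous quadratic. Suppose that
\[
d\Phi=\Lambda\,d\kappa+\Theta\kappa,
\]
where $\Lambda$ is a matrix of functions with $\Lambda(0)$ invertible and $\Theta$ is a matrix of $1$-forms. Then the components of $\kappa$ and of $\Phi$ generate the same ideal near $0$.
\end{lem}

\begin{proof}
Put $g\coloneqq\Lambda\kappa-\Phi$ and $\Xi\coloneqq(d\Lambda-\Theta)\Lambda^{-1}$. Then $g(0)=0$ and $dg=\Xi\,(g+\Phi)$. For $v$ in a small ball and $0\le t\le1$, we obtain
\[
\frac{d}{dt}g(tv)=\Xi_{tv}(v)\big(g(tv)+t^2\Phi(v)\big).
\]
Let $C(t,v)$ be the matrix solution of the linear equation
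\[
\partial_tC=\Xi_{tv}(v)\big(C+t^2\,\id\big),\qquad C(0,v)=0.
\]
It is smooth in $(t,v)$, and $C(t,0)=0$. Uniqueness of solutions gives $g(tv)=C(t,v)\Phi(v)$. Setting $t=1$, we find
\[
\Lambda(v)\kappa(v)=(\id+C(1,v))\Phi(v).
\]
Both matrices are invertible near $0$.
\end{proof}

\begin{thm}[Theorem \ref{B}]\label{t:normal}
A neighbourhood of $p$ in $W$ can be identified with an invariant ball $B\subseteq V$ so that Parts \textup{(i)--(iii)} of Theorem \textup{\ref{B}} hold.
\end{thm}

\begin{proof}
The equivariant Darboux theorem \cite[\S22]{GS} gives a $K$-equivariant diffeomorphism germ of $(V,0)$ that pulls $\omega_1$ back to the constant form $\omega_V$. After this change of coordinates, the action is still linear, and $\iota_{\xi_V}\omega_1=d\langle\Phi,\xi\rangle$. Equation \eqref{e:weak} is now the hypothesis of Lemma \ref{l:ode}. Hence $\I_Z=(\Phi)$ on a small invariant ball $B$. Together with $\omega_1-\varpi|_W\in\J_Z$, this proves (i). Part (ii) follows from Proposition \ref{p:tube} and Theorem \ref{t:lin}, and Part (iii) from Lemma \ref{l:product}.
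\end{proof}

\section{The symplectic stratification}\label{s:strat}

We deduce Theorem \ref{A} from the normal form. Charts on $Q$ are built in \S\ref{ss:charts}, the symplectic strata in \S\ref{ss:strata}, and their incidence properties in \S\ref{ss:frontier}. The examples in \S\ref{ss:examples} concern the hypotheses. Until then, we assume that $\HH$ acts properly on $|N|$.

\subsection{Charts}\label{ss:charts}

The map $\pi$ is open because $\sss$ and $\ttt$ are, and properness makes the orbit relation closed. Thus $Q$ is Hausdorff, locally compact, and second countable. Fix $p\in|N|$ and take $B$ and $Z$ as in Theorem \ref{B}, with $\Gamma|_Z=K\ltimes Z$.

\begin{lem}\label{l:chart}
The map $|Z|/K\too Q$ is an open embedding. It identifies $C^\infty_Q$ with the sheaf of functions that are locally induced by $K$-invariant smooth functions on $V$. The natural map of sheaves $\OO_Q\too C^\infty_Q$ is surjective.
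\end{lem}

\begin{proof}
The map is continuous, and it is injective because $\Gamma|_Z=K\ltimes Z$. By Lemma \ref{l:retract}, the saturation of an open subset of $|Z|$ is open in $|N|$, so the map is open.

A section of $C^\infty_Q$ restricts to an invariant function on an open subset of $|Z|$ that extends locally to $V$. A partition of unity and averaging give an invariant extension.

Conversely, let $F$ be an invariant smooth function on an invariant open subset of $B$. Consider two pairs $(\theta,r)$ and $(\theta',r')$ from Lemma \ref{l:retract}. Where it is defined, $g\mapsto\theta'(\ttt(g))\,g\,\theta(\sss(g))^{-1}$ is a morphism into $\Gamma|_Z=K\ltimes Z$, with source $r(\sss(g))$ and target $r'(\ttt(g))$. Hence $\ttt^*r'^*F=\sss^*r^*F$. Restricting to the units shows that the local sections $r^*F$ of $\OO_N$ glue. The same identity shows that the result is invariant. It is therefore a section of $\OO_Q$ inducing $F$ on $|Z|/K$, which proves the remaining claims.
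\end{proof}

\subsection{Symplectic structures on the strata}\label{ss:strata}

Order compact Lie groups lexicographically by dimension and number of components. A proper closed subgroup of $K$ is strictly smaller than $K$, so it is not isomorphic to $K$. As $\Phi$ vanishes on $V^K$, it follows that
\begin{equation}\label{e:fixed}
N_{(K)}\cap|Z|=V^K\cap B.
\end{equation}
Since $K$ is compact, $V^K$ is a symplectic subspace of $V$.

\begin{thm}[Theorem \ref{A}(i)--(iii) and (v)]\label{t:strat}
Parts \textup{(i)--(iii)} and \textup{(v)} of Theorem \textup{\ref{A}} hold, and $\OO_Q\too C^\infty_Q$ is a surjective morphism of sheaves of Poisson algebras.
\end{thm}

\begin{proof}
Let $\Sigma$ be the stratum through $\pi(p)$. By Lemma \ref{l:chart} and \eqref{e:fixed}, it meets the chart at $p$ in the closed subset $V^K\cap B$. Locally, the sections of $C^\infty_Q$ restrict to exactly the smooth functions on $V^K\cap B$. These charts are therefore smoothly compatible, and $\Sigma$ is a locally closed manifold.

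By Lemma \ref{l:product}, $\pi^{-1}(\Sigma)$ coincides near $p$ with the submanifold $\psi^{-1}(\R^d\times V^K)$. On it, $\pi$ is the projection to $V^K$, and it agrees with $r$. The inclusion of this submanifold is a morphism to $N$. Thus $r^*\varpi=\varpi$ and Theorem \ref{B}(i) give
\[
\varpi|_{\pi^{-1}(\Sigma)}=\pi^*(\omega_V|_{V^K})
\]
near $p$. Using Lemma \ref{l:retract} at the other points over the chart, we get the same identity there. Pullback by a surjective submersion is injective, so the forms $\omega_V|_{V^K}$ glue to the required $\omega_\Sigma$. This proves (i).

Let $f,g$ be sections of $\OO_Q$ near $\pi(p)$. By invariance, $df_p$ and $dg_p$ descend to $K$-invariant functionals on $V$. The class of $v_f(p)$ in $V$ is $\omega_V$-dual to $df_p$, so it lies in $V^K$. It is therefore the Hamiltonian vector of $f|_\Sigma$ at $\pi(p)$, and
\[
\{f,g\}(p)=dg_p(v_f(p))=\{f|_\Sigma,g|_\Sigma\}_\Sigma(\pi(p)).
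\]
So the surjection of Lemma \ref{l:chart} carries the bracket of Theorem \ref{t:poisson} to the stratumwise bracket. This proves (ii) and the last assertion.

For (iii), Lemma \ref{l:chart} identifies the topologies and the smooth functions. The strata of $V\sll{0}K$ in \cite[Theorem 2.1]{SL} are the components of the quotients of the orbit-type manifolds of $\Phi^{-1}(0)$, with the forms induced by $\omega_V$. Near any point, stabilizers are conjugate to subgroups of its stabilizer. Hence conjugacy types and isomorphism types give the same connected pieces. The embedding of $B$ maps each orbit-type manifold smoothly into some $N_{(L)}$, and it pulls $\varpi$ back to $\omega_V$ there. The chart is thus a symplectomorphism on each piece.

For (v), recall the bracket on $S/\HH$ from \cite[Theorem A(iii)]{CM}. One extends the pullbacks of two functions to local functions $F,G$ on $X$ whose differentials annihilate $\sigma(TS^\circ)$, and restricts $\{F,G\}_X$ to $S$. This condition says that $X_F$ and $X_G$ are tangent to $S$. Since $\mu$ is Poisson, $X_{\mu^*F}$ and $X_{\mu^*G}$ preserve the ideal of $N$. Theorem \ref{C}(ii) gives $\{\mu^*F|_N,\mu^*G|_N\}=\mu^*\{F,G\}_X|_N$ in $\OO_Q$, and the same identity follows in $C^\infty_Q$.
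\end{proof}

\subsection{The frontier condition and the open stratum}\label{ss:frontier}

Given the local model, the remaining arguments are of the kind used in \cite[\S5]{SL}.

\begin{thm}[Theorem \ref{A}(iv)]\label{t:frontier}
The strata are locally finite, and a stratum that meets the closure of another is contained in that closure. Each component of $Q$ has a unique open stratum, which is dense in it.
\end{thm}

\begin{proof}
The set $\Phi^{-1}(0)\cap B$ has finitely many orbit types. Each is semialgebraic and so has finitely many components. This gives local finiteness.

Write $V=V^K\oplus V'$, with $V'$ the symplectic complement. The point $\pi(p)$ has a basis of neighbourhoods $D\times C$, where $D$ is a ball in $V^K$ and $C$ is the quotient by $K$ of the intersection of $\Phi^{-1}(0)$ with a ball in $V'$. Suppose that a stratum $\Sigma'$ contains a point $(v_0,[v'])\in D\times C$. It then contains the connected set $D\times\{[tv']:0<t\le1\}$, so its closure contains $D\times\{0\}$. For any stratum $\Sigma$, the set $\Sigma\cap\overline{\Sigma'}$ is therefore open as well as closed in $\Sigma$. This is the frontier condition.

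Let $Q^\circ$ be the open set of points near which the isomorphism type of the stabilizer is constant. It is dense, because a point whose stabilizer is minimal within an open set belongs to $Q^\circ$. We use the following observation. If $U\subseteq Q$ is open and connected, and each of its points has an open neighbourhood $U'\subseteq U$ with $U'\cap Q^\circ$ connected, then $U\cap Q^\circ$ is connected. Indeed, the closures of the two parts of a separation would separate $U$.

We claim that $(D\times C)\cap Q^\circ$ is always connected, and argue by induction on $K$. This is clear if $C$ is a point. Otherwise, choose an invariant compatible complex structure on $V'$. The intersection of $\Phi^{-1}(0)$ with the unit sphere of $V'$ is a circle bundle over the zero level of a moment map on $\mathbb P(V')$, for the identity component of $K$. By Kirwan's theorem \cite{Kir}, such a level is connected for a compact connected group acting on a compact connected symplectic manifold. Hence $U=D\times(C\setminus\{0\})$ is connected. All stabilizers on $U$ are proper subgroups of $K$, so $U\cap Q^\circ$ is connected by induction and the observation. This set equals $(D\times C)\cap Q^\circ$, which proves the claim.

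By the observation, each component $Q_1$ of $Q$ meets $Q^\circ$ in a connected set. This set lies in a single stratum. That stratum is dense in $Q_1$ and locally closed, hence open, and its density excludes any other open stratum in $Q_1$.
\end{proof}

\subsection{Examples}\label{ss:examples}

\begin{ex}[Clean intersections]\label{e:clean}
Suppose that the action is proper. As $|N|\subseteq P'$ and $T_pP'=T_pN$, the intersection is clean near $p$ if and only if $|N|=P'$ near $p$. By Theorem \ref{B}(iii), this means that $\Phi$ vanishes identically, or equivalently that $\kk$ acts trivially on $V$. The local model is then $V/\pi_0(K)$. Among proper actions, cleanness thus confines one to orbifold quotients.
\end{ex}

\begin{ex}[Closed stabilizer subgroupoids]
In the Crooks--Mayrand setting, suppose that $\G$ acts properly on $M$ and that $\HH$ is embedded as a closed subset of $\G|_S$. Then $\HH$ acts properly on $\mu^{-1}(S)$ \cite[\S2.4]{CM}. Theorem \ref{A} shows that $M\sll{S,\HH}\G$ is a stratified symplectic space, whether or not $\G$ is a proper groupoid.
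\end{ex}

\begin{ex}[Properness on the level set only]
Let $\R\times S^1$ act on $\R^2\times\C^2$ with moment map
\[
\mu=\big(y^2-(1+x^2)^{-1},\ |z_1|^2-|z_2|^2\big),
\]
and take $S=\{0\}$. The zero level of the first component in $\R^2$ consists of two closed, free $\R$-orbits, so the action on $\mu^{-1}(0)$ is proper. The nearby negative levels are periodic orbits, with non-compact stabilizers. Theorem \ref{A} applies, although the action is not proper on any invariant neighbourhood of $\mu^{-1}(0)$.
\end{ex}

\begin{ex}[The hypotheses cannot be dropped]
Let $f:\R\too[0,\infty)$ be smooth with zero set a Cantor set $\mathcal C$. The Hamiltonian $\R$-action on $\R^2$ generated by $f(x)$ is trivial on its zero level. The reduced space $\mathcal C\times\R$ has no locally finite partition into connected manifolds. So properness cannot be omitted from Theorem \ref{A}, nor compactness from Theorem \ref{B}.

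Next let $S^1$ act trivially on $\R$, with the zero Poisson structure and moment map $f$. This action is proper, and its reduced space is $\mathcal C$. Theorem \ref{A} therefore does not extend to arbitrary Poisson manifolds $M$.
\end{ex}

\section*{Notation}

\noindent
\begin{tabular}{lp{0.74\textwidth}}
$|Z|$, $\I_Z$, $\J_Z$ & zero set, ideal, and differential ideal of a space $Z$\\[3pt]
$P$, $N$, $\varpi$ & the product $S\times M$, the level set $S\times_XM$, and the form $\omega-\gamma$\\[3pt]
$Q$ & the reduced space $|N|/\HH$\\[3pt]
$\OO_Q$, $C^\infty_Q$ & invariant sections of $\OO_N$, and smooth functions on $Q$\\[3pt]
$\delta$, $\kappa$ & local equations of $N$ in $P$, and of the slice $Z$ in $W$\\[3pt]
$K$, $\oo$ & stabilizer of $p$, and tangent space to the orbit at $p$\\[3pt]
$V$, $\Phi$ & the symplectic representation $T_pN/\oo$ and its moment map\\[3pt]
$T^\natural$ & kernel of the Riesz projection of $T$
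\end{tabular}

\end{document}
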